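\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlemma}[thm]{Main Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\M}{\mathcal{M}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\title{Short proofs of exact saturation for simple and NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa>|T|$ be singular with $2^\kappa=\kappa^+$. Kaplan, Shelah and
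Simon proved that an NIP theory $T$ has a $\kappa$-saturated model which
fails to be $\kappa^+$-saturated precisely when $T$ is not distal. They
also obtained such a model for simple $T$ when $\cof(\kappa)>|T|$ and
$\square_\kappa$ holds. We give short proofs of both theorems. For NIP
theories the construction rests on counting alternations of one formula.
For simple theories it needs neither $\square_\kappa$ nor
$2^\kappa=\kappa^+$.
\end{abstract}

\maketitle

\section{Introduction}

Exact saturation at $\kappa$ asks for a model that realizes all types over
fewer than $\kappa$ parameters and omits some type over $\kappa$
parameters. Such models always exist for regular $\kappa>|T|$. For singular
$\kappa$ the answer depends on the theory: for example, there are none for
dense linear orders.

Shelah treated stable theories \cite[Chapter IV]{She90} and, assuming
$2^\kappa=\kappa^+$, NIP theories with an infinite indiscernible set
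\cite[Claim 2.26]{She15}. Kaplan, Shelah and Simon then proved two theorems
about singular $\kappa>|T|$ with $2^\kappa=\kappa^+$. Among NIP theories,
exact saturation at $\kappa$ is equivalent to non-distality
\cite[Theorem 4.10]{KSS}. Simple theories have exact saturation at
$\kappa$, provided that $\cof(\kappa)>|T|$ and $\square_\kappa$ holds
\cite[Theorem 3.3]{KSS}. Kaplan, Ramsey and Shelah simplified the second
argument and extended it to unshreddable theories with the independence
property \cite{KRS21}, and they proved a version for pseudo-elementary
classes \cite{KRS23}. Both of these constructions keep the two
set-theoretic hypotheses.

We reprove the NIP theorem under its original hypotheses (Theorem
\ref{thm:nip}). The construction in \cite{KSS} goes through shrinking of
indiscernibles, the finite-co-finite theorem, strong domination and its
external characterization, and dp-rank. We use none of these. Instead we
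keep track of how much of the omitted type a single formula can imply. The
extension step then follows from the pigeonhole principle and the familiar
device of maximizing an alternation number. The other implication, that
distality rules out exact saturation, is not new in substance. We combine
the argument of \cite{KSS} with that of Chernikov and Simon
\cite[Proposition 19]{CS}, so as to deduce it directly from the definition.

For simple theories we assume only $\cof(\kappa)>|T|$ (Theorem
\ref{thm:simple}). To our knowledge this was not known in ZFC. From
\cite{KSS} we take the plan of keeping pieces of an indiscernible sequence
indiscernible over the elements of the model, by means of Ramsey's theorem
and the independence theorem. What changes is that the model is covered by
sets which need not increase and may have any size. A type is then realized
by a finite induction and compactness, and limit stages are plain unions.

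\section{Definitions and first results}

Throughout, $T$ is a complete theory with infinite models, we work in a
monster model, and $\kappa>|T|$ is a cardinal. \emph{Small} means of
cardinality less than $\kappa$. A partial type is a consistent set of
formulas, so a complete type over a small set is a small partial type.

\begin{defn}
$T$ has \emph{exact saturation at $\kappa$} if some model of $T$ is
$\kappa$-saturated but not $\kappa^+$-saturated.
\end{defn}

\begin{rem}\label{rem:chain}
Let $M$ be the union of an increasing chain
$\langle B_\alpha\mid\alpha<\kappa^+\rangle$, and suppose that every
$1$-type over a small subset of some $B_\alpha$ is realized in $M$. Each
small subset of $M$ lies in some $B_\alpha$, so by the Tarski--Vaught test
$M$ is a $\kappa$-saturated model.

Such a chain can be built in any nonempty class that is closed under unions
of chains and in which each type over a small subset of a member is
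realized in a larger member. To get $B_{\alpha+1}$, realize all the types
over small subsets of $B_\alpha$, one after another.
\end{rem}

The next notion serves for both stable and NIP theories. It depends on a
sequence $I=\langle a_i\mid i\in X\rangle$ of finite tuples with
$|X|=\kappa$, a formula $\varphi(z,y)$, and a type $q(y)\in S(I)$ that
contains $\varphi(a_i,y)$ for all $i\in X$.

\begin{defn}\label{def:good}
A set $B\supseteq I$ is \emph{good} if every formula $\theta(y)$ over $B$
that is consistent with $q$ implies $\varphi(a_i,y)$ for only finitely many
$i\in X$.
\end{defn}

The union of a chain of good sets is good. A good set contains no
realization $d$ of $q$, as one sees from the formula $y=d$. Hence \emph{a
good model is not $\kappa^+$-saturated}.

\begin{lem}\label{lem:count}
Let $B$ be good, $r(x)$ a small partial type over $B$, and $\theta(x,y)$ a
formula over $B$. Suppose that $\theta(c,y)$ is consistent with $q$ for
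some $c\models r$. Then
\[
r(x)\cup\{\theta(x,y),\ \neg\varphi(a_i,y)\}
\]
is consistent for all $i$ outside a small subset of $X$.
\end{lem}

\begin{proof}
Let $\pi(x)$ be a finite conjunction of formulas of $r$. The formula
$\exists x\,(\pi(x)\wedge\theta(x,y))$ is over $B$, and it is consistent
with $q$ because it follows from $\theta(c,y)$. So it implies
$\varphi(a_i,y)$ only for $i$ in a finite set $X_\pi$. The union of the
sets $X_\pi$ is small, and by compactness every $i$ outside it is as
required.
\end{proof}

\subsection{Stable theories}

This case is due to Shelah (see \cite[IV, Lemma 2.18]{She90} and
\cite[Theorem 2.4]{KSS}). We include a proof, as it is needed in the next
section.

\begin{thm}\label{thm:stable}
A stable theory has exact saturation at every $\kappa>|T|$.
\end{thm}

\begin{proof}
Take an indiscernible set of distinct elements $a_i$ ($i<\kappa$) and $b$.
Let $I=\langle a_i\mid i<\kappa\rangle$, let $q=\tp(b/I)$, and let
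$\varphi(z,y)$ be $z\neq y$. A formula of $q$ holds of every $a_i$ that
does not occur in it, so $I$ is good. By Remark \ref{rem:chain} it suffices,
given a good set $B$ and a small partial type $p(x)$ over $B$, to find
$c\models p$ with $Bc$ good.

For each formula $\psi(x,w)$, some consistent extension of $p$ by finitely
many formulas over $B$ decides all instances of $\psi$ over $B$. Otherwise
repeated splitting would give $2^{\aleph_0}$ $\psi$-types over a countable
set. Treating the $|T|$ formulas $\psi$ in turn, we get a small partial
type $r\supseteq p$ over $B$ that implies a complete type over $B$. Let
$c\models r$.

Suppose that $\theta(x,y)$ is over $B$, that $\theta(c,y)$ is consistent
with $q$, and that $\neg\theta(c,a_i)$ holds for infinitely many $i$. By
stability it holds for all but finitely many $i$. For these $i$ we have
$r\vdash\neg\theta(x,a_i)$, which contradicts Lemma \ref{lem:count}. So
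$Bc$ is good.
\end{proof}

\section{Simple theories}

\begin{thm}\label{thm:simple}
If $T$ is simple and $\cof(\kappa)>|T|$, then $T$ has exact saturation at
$\kappa$.
\end{thm}

In this section $T$ is simple and $\cof(\kappa)>|T|$. We use the basic
properties of forking, due to Shelah, Kim and Pillay.

\begin{fact}[{\cite{Kim,KP}; see \cite[Chapter 7]{TZ}}]
Nonforking independence is invariant and symmetric, has finite character,
and satisfies the following.
\begin{enumerate}
\item (Transitivity) For $A\subseteq B\subseteq C$, we have $a\ind_A C$ if
and only if $a\ind_A B$ and $a\ind_B C$.
\item (Extension) Always $a\ind_A A$. If $A\subseteq B\subseteq C$ and
$a\ind_A B$, then $a'\ind_A C$ for some $a'\equiv_B a$.
\item (Local character) For finite $a$ and any $B$, there is $E\subseteq B$
with $|E|\le|T|$ and $a\ind_E B$.
\item (Independence theorem) If $N$ is a model, $B\ind_N C$,
$b\equiv_N c$, $b\ind_N B$ and $c\ind_N C$, then there is $d$ with
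$d\equiv_{NB}b$, $d\equiv_{NC}c$ and $d\ind_N BC$.
\end{enumerate}
\end{fact}

The following lemma is a form of the amalgamation step of \cite{KSS}.

\begin{lem}\label{lem:amalg}
Let $J$ be an infinite $A$-indiscernible sequence and let $A\subseteq D$.
If $J\ind_A D$ and $c\ind_A D$, then there is $c'\equiv_D c$ such that
$c'\ind_A DJ$ and $J$ is indiscernible over $Ac'$.
\end{lem}

\begin{proof}
We first observe:
\begin{itemize}
\item[$(*)$] If $J$ is $B$-indiscernible and $e$ is a possibly infinite
tuple, then there is $e'\equiv_B e$ such that $e'\ind_B J$ and $J$ is
indiscernible over $Be'$.
\end{itemize}
Indeed, we may assume $e\ind_B J$. By Ramsey's theorem and compactness,
take a $Be$-indiscernible sequence $J'$, of the same order type as $J$,
realizing the EM-type of $J$ over $Be$. Then $J'\equiv_B J$. Each formula
in $\tp(e/BJ')$ has a $B$-conjugate in $\tp(e/BJ)$, so $e\ind_B J'$. Now
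apply an automorphism over $B$ that sends $J'$ to $J$.

Applied to an enumeration of a model containing $A$, $(*)$ gives a model
$N\supseteq A$ such that $J$ is $N$-indiscernible and $N\ind_A J$. Moving
$N$ over $AJ$, we arrange that $N\ind_A JDc$. Symmetry and transitivity
then give $J\ind_A DN$ and $c\ind_A DN$.

By $(*)$ again, there is $e\equiv_N c$ such that $e\ind_N J$ and $J$ is
indiscernible over $Ne$. The independence theorem gives $c'$ with
$c'\equiv_{ND}c$, $c'\equiv_{NJ}e$ and $c'\ind_N DJ$. Since $c'\ind_A N$,
we get $c'\ind_A DJ$.
\end{proof}

By Theorem \ref{thm:stable} we may assume that $T$ is unstable. A simple
theory does not have the strict order property, so $T$ has the independence
property \cite[Theorem II.4.7]{She90}. Hence there are a formula
$\varphi(z,y)$ and an indiscernible sequence
$\langle a_{i,n}\mid (i,n)\in\kappa\times\omega\rangle$, ordered
lexicographically, such that
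\[
\Sigma(y)=\{\varphi(a_{i,0},y)\wedge\neg\varphi(a_{i,1},y)\mid i<\kappa\}
\]
is consistent. Put $I_i=\langle a_{i,n}\mid n<\omega\rangle$. For a
sequence of sets $\langle A_i\mid i<\kappa\rangle$, write
$A_{<i}=\bigcup_{k<i}A_k$ and $A_{\le i}=\bigcup_{k\le i}A_k$.

\begin{defn}
Let $\M$ consist of the sequences of sets
$\bar A=\langle A_i\mid i<\kappa\rangle$ such that:
\begin{enumerate}
\item[(a)] for all $i$, $I_{<i}\subseteq A_i$ and $I_i$ is indiscernible
over $A_i$;
\item[(b)] for all $i$, $I_i\ind_{A_i}A_{\le i}$;
\item[(c)] for all $b\in A_{<\kappa}$, the set
$\{i<\kappa\mid b\notin A_i\}$ is small.
\end{enumerate}
Write $\bar A\le\bar B$ if $A_i\subseteq B_i$ for all $i$.
\end{defn}

The sequence $\langle I_{<i}\mid i<\kappa\rangle$ belongs to $\M$. Also,
$\M$ is closed under coordinatewise unions of chains. This is clear for (a)
and (c). For (b), note that a formula forking over a set forks over each of
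its subsets.

\begin{mainlemma}\label{lem:main-simple}
Let $\bar A\in\M$, let $C\subseteq A_{<\kappa}$ be small, and let
$p\in S_1(C)$. Then $p$ is realized in $B_{<\kappa}$ for some
$\bar B\in\M$ with $\bar A\le\bar B$.
\end{mainlemma}

\begin{proof}
Write $A=A_{<\kappa}$. Choose $E\subseteq C$ with $|E|\le|T|$ over which
$p$ does not fork, and put
\[
Z=\{i<\kappa\mid E\subseteq A_i\text{ and }C\ind_{A_{\le i}}I_i\}.
\]

\emph{The complement of $Z$ is small.} The first condition fails on a small
set, by (c) and $\cof(\kappa)>|T|$. For the second, it is enough to show
that for each finite tuple $e$ from $C$, the relation
$e\ind_{A_{\le i}}I_i$ fails for at most $|T|$ indices $i$. If not, let
$\delta$ be the supremum of the first $|T|^+$ such indices. By local
character, $e\ind_{A_{\le i}}A_{<\delta}$ for one of these indices
$i<\delta$. This is a contradiction, as
$I_i\subseteq A_{i+1}\subseteq A_{<\delta}$.

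\emph{There is $c\models p$ such that $c\ind_E A$ and $I_i$ is
indiscernible over $A_ic$ for all $i\in Z$.} These requirements form a set
of formulas over $A$. By compactness it suffices to meet them with $Z$
replaced by a finite subset $F$, and we use induction on $|F|$. For
$F=\emptyset$, take a nonforking extension of $p$.

Otherwise let $i=\max F$, let $c$ work for $F\setminus\{i\}$, and put
$D=A_{\le i}\cup C$. By (b) and $i\in Z$ we have $I_i\ind_{A_i}D$. Since
$E\subseteq A_i$, we also have $c\ind_{A_i}D$. Lemma \ref{lem:amalg} gives
$c'\equiv_D c$ such that $c'\ind_{A_i}DI_i$ and $I_i$ is indiscernible over
$A_ic'$. By transitivity $c'\ind_E DI_i$, so after moving $c'$ over $DI_i$
we may assume $c'\ind_E A$. The set $D$ contains $C$, and it contains
$A_kI_k$ for every $k<i$. Thus $c'$ inherits the remaining requirements
from $c$, and the induction is complete.

Take $c$ as above. Put $B_i=A_i\cup\{c\}$ for $i\in Z$, and $B_i=A_i$
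otherwise. Then (a) and (c) hold for $\bar B$. If $Z$ has no element
$\le i$, then (b) at $i$ is unchanged. Otherwise $E\subseteq A_{\le i}$, so
$c\ind_{A_{\le i}}I_i$. Together with (b) for $\bar A$, this gives
$I_i\ind_{A_i}A_{\le i}c$. As $A_i\subseteq B_i\subseteq B_{\le i}=A_{\le
i}c$, we conclude that $I_i\ind_{B_i}B_{\le i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
By Main Lemma \ref{lem:main-simple}, the construction of Remark
\ref{rem:chain} can be carried out in $\M$. It yields $\bar A\in\M$ such
that $M=A_{<\kappa}$ is a $\kappa$-saturated model, and $M$ contains every
$I_i$. By (c), any finite tuple $d$ from $M$ lies in some $A_i$. By (a), we
then have $\models\varphi(a_{i,0},d)\leftrightarrow\varphi(a_{i,1},d)$. So
$M$ omits $\Sigma$ and is not $\kappa^+$-saturated.
\end{proof}

\begin{rem}
Apart from $\kappa>|T|$, the proof needs only $|E|<\cof(\kappa)$. In
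particular, a supersimple theory has exact saturation at every
$\kappa>|T|$.
\end{rem}

\section{Dependent theories}

In this section $T$ is NIP.

\subsection{Preliminaries}

We need one consequence of NIP (see \cite[Section 2.1]{Sim15}).

\begin{fact}\label{fact:alt}
Let $\chi(x,z)$ be a formula with parameters and let
$\langle a_i\mid i\in X\rangle$ be indiscernible. There is a finite bound,
independent of $c$, on the number of changes in the truth value of
$\chi(c,a_i)$ as $i$ increases.
\end{fact}

We use the usual external form of the definition of distality. It agrees
with the definition by orthogonality of cuts used in \cite{KSS}, by
\cite[Lemma 2.7]{Sim13}.

\begin{defn}
$T$ is \emph{distal} if the following holds for all infinite sequences
$J_1,J_2$ without endpoints, all finite tuples $a$ and all sets $A$: if
$J_1+a+J_2$ is indiscernible and $J_1+J_2$ is $A$-indiscernible, then
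$J_1+a+J_2$ is $A$-indiscernible.
\end{defn}

A global type $r$ that is finitely satisfiable in $A$ is $A$-invariant. For
$B\supseteq A$, a \emph{Morley sequence} of $r$ over $B$ is a sequence
$\langle d_t\rangle$ with $d_t\models r|_{Bd_{<t}}$ for all $t$. Such
sequences exist in every order type, they are $B$-indiscernible, and their
types over $B$ are finitely satisfiable in $A$ \cite[Section 2.2]{Sim15}.

\subsection{Results}

\begin{thm}\label{thm:nip}
Let $T$ be NIP, and let $\kappa>|T|$ be singular with $2^\kappa=\kappa^+$.
Then $T$ is distal if and only if exact saturation at $\kappa$ fails for
$T$.
\end{thm}

\subsubsection*{Left to right}

This direction does not use $2^\kappa=\kappa^+$.

\begin{prop}\label{prop:distal}
Let $T$ be distal and $\kappa>|T|$ singular. Then a $\kappa$-saturated
model $M$ of $T$ is $\kappa^+$-saturated.
\end{prop}

\begin{proof}
Let $p(x)\in S(A)$, where $A\subseteq M$ and $|A|=\kappa$. Put
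$\mu=\cof(\kappa)$, write $A$ as an increasing union of nonempty small sets
$A_i$ ($i<\mu$), and choose $b_i\in M$ realizing $p|_{A_i}$. For each
$i<\mu$ and each formula $\varphi(x,y)$ we will find a formula
$\theta_{i,\varphi}(x)$ over $M$ that holds of $b_j$ for all $j\ge i$ and
decides every instance of $\varphi$ over $A_i$. Since it holds of $b_i$, it
decides them as $p$ does. The formulas $\theta_{i,\varphi}$ then form a
partial type of size at most $\mu+|T|<\kappa$. This type is realized in $M$
and implies $p$, as required.

Fix $i$ and $\varphi$, and let $S$ be the compact space of global types
$r(y)$ finitely satisfiable in $A_i$. Given $r\in S$, choose inside $M$ a
Morley sequence $J$ of $r$ over $A_i\cup\{b_j\mid j<\mu\}$, indexed by
$\mathbb Q$. By finite satisfiability, all the $b_j$ with $j\ge i$ have the
same type $s(x)$ over $A_iJ$. Let $\varphi_r$ be whichever of $\varphi$ and
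$\neg\varphi$ satisfies $\varphi_r(b_i,y)\in r$. We claim that
\[
s(x)\cup r|_{A_iJ}(y)\vdash\varphi_r(x,y).
\]
Let $b\models s$ and $d\models r|_{A_iJ}$, and let $J'$ be a Morley
sequence of $r$ over $A_iJbd$, indexed by $\mathbb Q$. By invariance of
$r$, the sequence $J+J'$ is a Morley sequence over $A_ib$, and its terms
satisfy $\varphi_r(b,y)$. Also $J+d+J'$ is a Morley sequence over $A_i$.
Distality now gives $\models\varphi_r(b,d)$, proving the claim.

By compactness there are $\theta_r\in s$ and $\psi_r\in r$ with
$\theta_r(x)\wedge\psi_r(y)\vdash\varphi_r(x,y)$. Finitely many of the
$\psi_r$ cover $S$. Let $\theta_{i,\varphi}$ be the conjunction of the
corresponding $\theta_r$. The global type of any $y$-tuple $a$ from $A_i$
lies in $S$, so $a$ satisfies one of these $\psi_r$, and hence
$\theta_{i,\varphi}$ decides $\varphi(x,a)$.
\end{proof}

\subsubsection*{Right to left}

From now on $T$ is not distal. Let $X$ be a linear order of size $\kappa$
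in which every interval $(j,k)$ with $j<k$ has size $\kappa$, for instance
an ordered field of that size.

\begin{lem}\label{lem:start}
There are an indiscernible sequence $I=\langle a_i\mid i\in X\rangle$, a
formula $\varphi(z,y)$, and a type $q(y)\in S(I)$ containing all
$\varphi(a_i,y)$, for which $I$ is good in the sense of Definition
\ref{def:good}.
\end{lem}

\begin{proof}
Let $J_1+a+J_2$ and $A$ witness non-distality. Some formula over $A$ holds
of all increasing tuples from $J_1+J_2$ but fails of an increasing tuple
$\bar u a\bar v$ from $J_1+a+J_2$. Let $b$ list $\bar u$, $\bar v$ and the
parameters of this formula. Shrink $J_1$ to its part after $\bar u$, and
$J_2$ to its part before $\bar v$. Both remain infinite, $J_1+J_2$ is
$b$-indiscernible, and we have a formula $\varphi(z,b)$ that holds on
$J_1+J_2$ and fails at $a$.

Let $I=\langle a_i\mid i\in X\rangle$ be $b$-indiscernible with the same
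EM-type over $b$ as $J_1+J_2$, and let $q=\tp(b/I)$. Suppose that
$\theta(y,\bar e)\in q$, where $\bar e$ is a finite subsequence of $I$, and
that $i$ is not among the indices of $\bar e$. Choose $\bar d$ from
$J_1+J_2$ so that $\bar da$ is ordered in $J_1+a+J_2$ as $\bar ea_i$ is in
$I$. Then $\models\theta(b,\bar d)\wedge\neg\varphi(a,b)$ and
$\bar da\equiv\bar ea_i$. So $\theta(y,\bar e)$ does not imply
$\varphi(a_i,y)$.
\end{proof}

Fix these $I$, $\varphi$ and $q$.

\begin{mainlemma}\label{lem:main-nip}
Let $B$ be good, $p(x)$ a small partial type over $B$, and $\theta(x,y)$ a
formula over $B$. There is a partial type $p'\supseteq p$ over $B$, with
$p'\setminus p$ finite, such that for every $c\models p'$: if $\theta(c,y)$
is consistent with $q$, then it implies $\varphi(a_i,y)$ for only finitely
many $i$.
\end{mainlemma}

\begin{proof}
Let $\chi(x,z)$ be $\forall y\,(\theta(x,y)\to\varphi(z,y))$. By Fact
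\ref{fact:alt} we can choose $i_0<\dots<i_n$ in $X$, with $n$ as large as
possible, such that
\[
p'=p\cup\{\chi(x,a_{i_m})\leftrightarrow\neg\chi(x,a_{i_{m+1}})\mid m<n\}
\]
is consistent.

Suppose that $c\models p'$, that $\theta(c,y)$ is consistent with $q$, and
that $\chi(c,a_i)$ holds for infinitely many $i$. Among these indices there
are $j<k$ such that $[j,k]$ contains no $i_m$. Apply Lemma \ref{lem:count}
to
\[
r=p'\cup\{\chi(x,a_j),\ \chi(x,a_k)\},
\]
which is realized by $c$. Since $(j,k)$ has size $\kappa$, there is
$l\in(j,k)$ such that $r\cup\{\neg\chi(x,a_l)\}$ has a realization $c'$.
The truth value of $\chi(c',a_i)$ changes $n$ times along $i_0,\dots,i_n$,
and inserting $j<l<k$ adds at least two changes. This contradicts the
choice of $n$.
\end{proof}

\begin{cor}\label{cor:extend}
If $B$ is good, $|B|=\kappa$, and $p(x)$ is a small partial type over $B$,
then $Bc$ is good for some $c\models p$.
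\end{cor}

\begin{proof}
List the formulas $\theta(x,y)$ over $B$ as
$\langle\theta_\alpha\mid\alpha<\kappa\rangle$. Starting from $p_0=p$, get
$p_{\alpha+1}$ by applying Main Lemma \ref{lem:main-nip} to $p_\alpha$ and
$\theta_\alpha$, and take unions at limits. This is possible because
$|p_\alpha|\le|p|+|\alpha|+\aleph_0<\kappa$ for all $\alpha<\kappa$. Let
$c$ realize $\bigcup_{\alpha<\kappa}p_\alpha$. Every formula in $y$ over
$Bc$ has the form $\theta_\alpha(c,y)$, so $Bc$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nip}]
In view of Proposition \ref{prop:distal}, it remains to find a good
$\kappa$-saturated model when $T$ is not distal. Fix a map
$g\colon\kappa^+\to\kappa^+\times\kappa^+$ that takes every value
unboundedly often. We build a continuous increasing chain
$\langle B_\alpha\mid\alpha<\kappa^+\rangle$ of good sets of size $\kappa$,
starting with $B_0=I$.

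Once $B_\beta$ is defined, use $2^\kappa=\kappa^+$ to list the $1$-types
over its small subsets as
$\langle p_{\beta,\gamma}\mid\gamma<\kappa^+\rangle$. If
$g(\alpha)=(\beta,\gamma)$ with $\beta\le\alpha$, use Corollary
\ref{cor:extend} to get $B_{\alpha+1}$ by adding a realization of
$p_{\beta,\gamma}$ to $B_\alpha$. Otherwise let $B_{\alpha+1}=B_\alpha$.

By Remark \ref{rem:chain}, the union of the chain is a $\kappa$-saturated
model. It is good, so it omits $q$ and is not $\kappa^+$-saturated.
\end{proof}

\end{document}
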